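# Exact upper tail asymptotics for regular subgraph counts in sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be the number of copies of a connected $\Delta$-regular graph $H$ with $q$ vertices in $\mathcal G(n,p)$. When the event $\{Q\ge k\}$ is driven by an almost clique, existing results give at best the leading term of $\log\mathbb P(Q\ge k)$. We determine the probability itself up to a factor $1+o(1)$, as a sum of Poisson tails indexed by nearly complete graphs. The formula holds for all but a vanishing proportion of the $k$ with $(1+\varepsilon)\mathbb EQ\le k\le n^{q-\varepsilon}/\mathbb EQ$, with a smaller range for $C_4$ and for graphs with a bridge. It therefore extends from the Poisson regime to $p=n^{-1/\Delta-\varepsilon}$. There are no exceptional $k$ up to and through the transition from Poisson to clique behavior, nor for triangles when $k$ is a fixed multiple of the mean. In a large part of the range we also identify the conditioned graph in total variation.

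## 1. Introduction

Fix a connected $\Delta$-regular graph $H$ on $q\ge3$ vertices, and write $N(F)$ for the number of copies of $H$ in a graph $F$. Let $G\sim\mathcal G(n,p)$, $Q=N(G)$, $\mu=\mathbb EQ$ and $L=\log(1/p)$. Estimating $\mathbb P(Q\ge k)$ is the "infamous upper tail" problem. When $k$ is a fixed multiple of $\mu$, Janson, Oleszkiewicz and Ruciński [JOR04] found its logarithm up to a factor $O(L)$. After the variational approach of [CV11, CD16], the leading term of the logarithm was obtained, outside a critical window of densities, by Harel, Mousset and Samotij [HMS22] and by Basak and Basu [BB23]. For $p\ll n^{-1/\Delta}$ it is either a Poisson rate or the cost of a clique.

In the Poisson regime $\mu=\Theta(1)$, one lets $k$ grow instead. Triangles were treated by Ganguly, Hiesmayr and Nam [GHN24] and by Chakraborty, van der Hofstad and den Hollander [CHH21]. For every regular $H$, Basu Roy Chowdhury [BRC23] showed that the exponent has order $\min(k\log k,k^{2/q}\log n)$. Thus disjoint copies give way to an almost clique when $k^{1-2/q}\log k\asymp\log n$.

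Beyond this transition, these results leave a factor $\exp(o(k^{2/q}\log n))$ undetermined. Where they describe the almost clique, they do so up to $o(k^{2/q})$ edges. Asymptotic formulas for the probability itself are known in parts of the lower tail [SW18, MNPS20, LPY26]. In this paper we obtain such a formula for the upper tail.

Call the non-edges of a graph its *holes*. A *droplet* is either the graph with no vertices, or a graph $F$ on $v\ge3q$ vertices of $[n]$ with at most $v-v/\log v$ holes. Let $w(F)$ be the probability that $G[V(F)]=F$. Let $m(F)$ and $\lambda(F)$ be the mean and variance of $Q$ given this event; they are explicit sums over one or two copies of $H$. Put
$$Z_F=\mathrm{Poi}(\lambda(F))+\lfloor m(F)-\lambda(F)+\tfrac12\rfloor,\qquad \Psi(j)=\sum_{F\text{ droplet}}w(F)\,\mathbb P(Z_F\ge j).$$

Fix $\varepsilon>0$. We call $(p,k)$ *admissible* if $k$ is an integer and
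$$\mu\ge\varepsilon,\qquad(1+\varepsilon)\mu\le k\le n^{q-\varepsilon}/\mu .$$
If $H=C_4$ we also require $k\ge n^\varepsilon$, and if $H$ has a bridge we also require $np^{\Delta-1/2}\le1$. We call $k$ *$K$-tame* if $\Psi$ has no abrupt jump near $k$, in the sense that
$$|\log\Psi(j)-\log\Psi(k)|\le Kk^{2/q-1}L\,|j-k|\quad\text{for all integers }j\le2k.$$

**Theorem 1.** *Fix $K\ge1$. Uniformly over admissible $(p,k)$ for which $k$ is $K$-tame,*
$$\mathbb P(Q\ge k)=(1+o(1))\Psi(k).\tag{1}$$
*More precisely, there are disjoint events $\mathcal A_F\subseteq\{G[V(F)]=F\}$, indexed by droplets, such that*
$$\mathbb P(Q\ge k,\text{ no }\mathcal A_F\text{ occurs})+\sum_F\big|\mathbb P(Q\ge k,\mathcal A_F)-w(F)\mathbb P(Z_F\ge k)\big|=o(\Psi(k)).\tag{2}$$

**Theorem 2.** *There is $C=C(H,\varepsilon)$ such that the following hold for large $n$, admissible $(p,k)$ and $K\ge1$.*

*(a) At most $Ck/K$ integers in $[k,2k]$ are not $K$-tame. Hence (1) holds for all but $o(k)$ integers in this interval.*

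*(b) If $k^{1-2/q}\log(k/\mu)\le KL$, then $k$ is $CK$-tame.*

*(c) If $H=K_3$ and $k\le\mu/\varepsilon$, then $k$ is $C$-tame.*

Part (b) covers the Poisson range and the whole transition window. Part (c) covers the classical triangle problem for all $1/n\le p\le n^{-1/2-\varepsilon}$. In three situations the formula simplifies.

**Corollary 3 (Triangles).** *Let $H=K_3$, $1/n\le p\le n^{-2/3-\varepsilon}$ and $(1+\varepsilon)\mu\le k\le\mu/\varepsilon$. Then*
$$\mathbb P(Q\ge k)\sim\mathbb P(\mathrm{Poi}(\mu)\ge k)+\sum_{v\ge4}\binom nvp^{\binom v2}\,\mathbb P\Big(\mathrm{Poi}(\mu)\ge k-\binom v3\Big).$$

The concluding section of [HMS22] asks when conditioning on an upper tail is close to planting a random extremal structure. The next result is a statement of this kind in total variation.

**Corollary 4 (Conditioning is planting).** *In Theorem 1, assume also that*
$$\mu k^{4/q-2}+np^{(\Delta+1)/2}+k^{1/q}np^\Delta\le L^{-5},$$
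*as is the case when $\mu=\Theta(1)$ and $k\ge L^8$. Then $\mathbb P(Q\ge k)\sim\sum_{F:\,m(F)\ge k}w(F)$. Choose a droplet with $m(F)\ge k$ with probability proportional to $w(F)$, and add each pair not inside $V(F)$ independently with probability $p$. The resulting graph is within total variation distance $o(1)$ of $G$ conditioned on $Q\ge k$.*

**Corollary 5 (A closed form).** *Let $H\ne C_4$, $\mu=\Theta(1)$ and $L^8\le k_0=n^{o(1)}$. Given $k$, let $v$ be least with $N(K_v)\ge k$. Let $N_j$ count the copies of $H$ in $K_v$ minus a star with $j$ edges, and take the largest $j$ with $N_j\ge k$. Put $d=N_0-N_1$, $d'=N_j-N_{j+1}$ and $i=\lfloor(N_j-k)/(d-d')\rfloor$. For all but $o(k_0)$ integers $k\in[k_0,2k_0]$,*
$$\mathbb P(Q\ge k)\sim\binom nv\,v\binom{v-1}{j-i}\binom{\binom{v-1}2}{i}\,p^{\binom v2-j}.$$

**Note:** We make no claim about $k$ that are not tame, or about $p\ge n^{-1/\Delta}$, where vertices of very large degree compete with cliques. The restriction on $C_4$ is used because, for $k=n^{o(1)}$, the graphs $K_{2,t}$ tie with cliques to leading order.

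## 2. Idea of proof

We identify graphs with their edge sets, and write $K_S$ for the complete graph on $S$ and $d_u$ for degrees. The letters $A,A'$ denote copies of $H$ in $K_n$, and
$$\bar N(F)=\sum_Ap^{|A\setminus F|}=\mathbb E[Q\mid F\subseteq G].$$
The quantities $w(F),m(F),\lambda(F),Z_F$ make sense for any graph with a specified vertex set. With $a=|\mathrm{Aut}(H)|$, put
$$s=(a(k-\mu))^{1/q},\quad\omega=np^{\Delta/2},\quad\tau=k^{1-2/q},\quad\theta=L/\tau,\quad\theta_i=\theta L^i .$$
A clique on about $s$ vertices supplies the missing copies. Each of its edges costs $L$ and lies in $\Theta(\tau)$ copies, so $\theta$ is the natural price of one copy. Admissibility gives
$$k\asymp s^q,\qquad c\le\omega\le Cs,\qquad L\asymp\log n,\qquad np^\Delta\le Csp^{\Delta/2}\le n^{-c}.\tag{3}$$

The proof has three steps. A stability version of Finner's inequality first produces an almost clique. We then show that the copies outside it have Poisson tails, with relative error $o(1)$. Finally, a concavity argument shows that the almost clique has fewer holes than vertices. Tameness says that a copy is never worth more than $K\theta$, which lets us discard any structure that produces copies at a much higher price. The picture of one droplet in a metastable background is borrowed from statistical physics, as in [BCK03].

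By passing to subsequences we may assume that either $k=n^{o(1)}$ (*few copies*) or $k\ge n^c$ (*many copies*), and that $k$ is bounded or tends to infinity. With few copies, the second step is a count of spanned graphs, as in [GHN24, BRC23]. With many copies, we use a variant of the cores of [HMS22]. The main new tool is Lemma 15: once cores are forbidden, exponential tilting barely increases the probability of any set of edges. This leads to an approximate differential equation for the restricted Laplace transform.

Constants $C,c>0$ in the proof of Theorem 1 may depend on $H,\varepsilon,K$ and the subsequence. A small constant $\delta>0$ is chosen after them, and $c_\delta$ may also depend on $\delta$. *Negligible* means $o(\Psi(k))$.

## 3. Lower bounds

Write $W_v=\binom nvp^{\binom v2}$.

**Lemma 6 (Cliques).** *The droplets on $v\ge3q$ vertices have total weight $\sum w(F)\le e^{-cv^2L}$. As $v\to\infty$, this total and $W_v$ are both $\exp(-(1+o(1))v^2L/2)$. Also $\Psi(4k)\ge e^{-Cs^2L}$. If $k\to\infty$, then*
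$$\Psi(k)\ge\exp(-(1+o(1))s^2L/2),$$
*and so the droplets with more than $2s$ vertices have negligible total weight.*

*Proof.* The total lies between $W_v$ and $W_v(v^2/p)^v$, and $n\le p^{-\Delta}$. This gives the first two claims. For the others, note that $m(K_v)\ge N(K_v)+\mu(1-qv/n)$, and that $\mathbb P(Z_F\ge j)\ge c$ when $m(F)\ge j+2$. Take $v=\lceil Cs\rceil$ and a suitable $v\sim s$, respectively. ∎

Put $\chi_F=\mathbb E\min\{1,e^{2K\theta(Z_F-k)}\}$, which is at least $\mathbb P(Z_F\ge k)$.

**Lemma 7 (Tameness).** *Summing over droplets, $\sum w(F)\chi_F\le2\Psi(k)$. If $\theta_1\le1$, then $\sum w(F)\,\mathbb Ee^{-\theta_1|Z_F-k|}$ is negligible.*

*Proof.* The first sum equals $\sum_{t\ge0}(1-e^{-2K\theta})e^{-2K\theta t}\Psi(k-t)$, and $\Psi(k-t)\le e^{K\theta t}\Psi(k)$. The second equals
$$\sum_{t\ge0}(1-e^{-\theta_1})e^{-\theta_1t}\big[\Psi(k-t)-\Psi(k+t+1)\big].$$
The bracket is at most $K\theta(2t+1)e^{K\theta t}\Psi(k)$, so the sum is $O(\Psi(k)/L)$. ∎

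## 4. Finner's inequality

We use the following case of [Fin92]. If $f_i\ge0$ are functions of some of the coordinates of a finite product set, and each coordinate appears in exactly $\Delta$ of them, then $\sum\prod_if_i\le\prod_i\|f_i\|_\Delta$. In particular,
$$aN(F)\le(2|F|)^{q/2},\qquad\bar N(F)\le(2|F|+\omega^2)^{q/2}.\tag{4}$$
Part (b) below is a variant of [BRC23, Lemma 7].

**Lemma 8.** *Let $B\subseteq F$ and $M\ge|F|+\omega^2$.*

*(a) At most $C|B|^{j/\Delta}|F|^{q/2-j/\Delta}$ copies in $F$ have $j$ or more edges in $B$.*

*(b) An edge $uv\in F$ lies in at most $C(d_ud_v)^{1-1/\Delta}|F|^{q/2-2+1/\Delta}$ copies in $F$. The same bound with $M$ in place of $|F|$ holds for $\sum_{A\ni uv}p^{|A\setminus F|}$. It improves by a factor $n^{-c}$ if the sum is restricted to $A\not\subseteq F$.*

*(c) If $F\setminus B$ has maximum degree $O(\sqrt M)$, then $\sum_{f\in B}\sum_{A\ni f,\,A\not\subseteq F}p^{|A\setminus F|}\le n^{-c}|B|M^{q/2-1}$.*

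*(d) Suppose $B=F\setminus K_S$, where $|S|\le2s$, $|B|=o(s^2)$, and each vertex outside $S$ has at most $2\delta s$ neighbors in $S$. Then $N(F)-N(F\setminus B)\le C\delta\tau|B|$.*

*(e) If $F'$ is a subgraph of $F$ and $v(F)=O(s)$, then $m(F)-m(F')\le N(F)-N(F')+n^{-c}\tau|F\setminus F'|$.*

*Proof.* For (a), assign $\mathbf 1_B$ to $j$ edges of $H$ and $\mathbf 1_F$ to the others.

For (b), fix the edge of $H$ sent to $uv$, and assign $\mathbf 1_F$ or the constant $p$ to each other edge. The $\Delta$th power of the norm is $d_u$ or $np^\Delta$ for an edge at $u$, and similarly at $v$. For the remaining edges it is $2|F|$ or $\omega^2$. This gives both bounds. If an edge at $u$ or $v$ carries $p$, we gain a factor $(np^\Delta)^{1/\Delta}$. If only other edges carry $p$, then by connectivity one of them touches an edge carrying $\mathbf 1_F$. Their common endpoint has at most $2|F|$ possible images. So $\omega^2$ may be replaced by $2|F|np^\Delta$, with the same gain.

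For (c), split each degree as $d^0_u+d^1_u$ according to $F\setminus B$ and $B$. Then
$$\sum_{uv\in B}d_ud_v\le\sum_{uv\in B}d^0_ud^0_v+\sum_{u,v}d^1_ud_v\le C|B|M.$$
Now apply (b) and Jensen's inequality.

In (d), the copies whose only vertex outside $S$ is $u$ number at most $Cd(u,S)^\Delta s^{q-1-\Delta}\le C\delta\tau\,d(u,S)$. Copies with two or more vertices outside $S$ have at least $\Delta+1$ edges in $B$, and number $o(\tau|B|)$ by (a).

In (e), a copy that avoids $F\setminus F'$ contributes no more to $m(F)$ than to $m(F')$. The other copies either lie in $F$ or are covered by (c). ∎

The next bound is the moment argument of [JOR04]. Put $k^*=Cs^qL^q$ with $C$ large.

**Lemma 9.** *Let $|F|=O(s^2)$, and let $R$ be a random graph with $\mathbb P(B\subseteq R)\le(2p)^{|B|}$ for all $B$. Then $\mathbb P(\bar N(F\cup R)>k^*)\le e^{-s^2L^2}$.*

*Proof.* Given $R$, the quantity $\bar N(F\cup R)$ is the mean of $N(F\cup R\cup G')$ for an independent $G'\sim\mathcal G(n,p)$. So its $j$th moment is at most $\sum_{A_1,\dots,A_j}(3p)^{|\bigcup A_i\setminus F|}$. Summing over one copy at a time with (4) bounds this by $(C(j+s^2)^{q/2})^j$. Apply Markov's inequality with $j=\lceil s^2L^2\rceil$. ∎

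Now let $F$ have vertex set $S$, with $|S|=O(s)$, and write $A^\circ=A\setminus K_S$. Call $A$ *live* if $A\cap K_S\subseteq F$ and $A^\circ\ne\emptyset$. Write $A\sim A'$ for distinct live copies with $A^\circ\cap A'^\circ\ne\emptyset$. Summing over live copies, put
$$\mu_0=\sum_Ap^{|A^\circ|},\qquad\Sigma=\sum_Ap^{2|A^\circ|}+\sum_{A\sim A'}p^{|A^\circ\cup A'^\circ|}.$$
Then $m(F)=N(F)+\mu_0$ and $|\lambda(F)-\mu_0|\le\Sigma$. Let $\Lambda=\tau/s$ if $H$ has no bridge, and $\Lambda=\tau/s+\tau p^{(\Delta-1)/2}$ otherwise.

**Lemma 10 (Overlaps).** *We have*
$$|\mu_0-\mu|+\Sigma\le Cs^{2q-4}(\omega p^{1/2}+s\,np^\Delta),\tag{5}$$
*and this remains true when $s$ is replaced by any larger number, in the assumption on $|S|$ as well. If $B$ consists of at most $j$ pairs outside $K_S$, then*
$$\sum_{A:\,A^\circ\cap B\ne\emptyset}p^{|A^\circ\setminus B|}\le C_j\Lambda.\tag{6}$$
*Consequently $\theta^2|\lambda(F)-\mu|\le sn^{-c}$ and $\Sigma\Lambda\le\tau^3n^{-c}$.*

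*Proof.* Let $\Gamma$ have minimum degree at least $\Delta$, and let $\emptyset\ne X\subseteq V(\Gamma)$. Consider the embeddings that send exactly $X$ outside $S$, with a factor $p$ for each edge meeting $X$. Their total weight is at most
$$Cs^{v(\Gamma)-1}\omega\,p^{\gamma/2},\qquad\gamma=\sum_{u\in X}(d_u-\Delta)+e(X,X^c).$$
For $\Gamma=H$ and $X\ne V(H)$ we have $\gamma\ge1$. The copies meeting $S$ contribute $O(\mu s/n)$ to $\mu$. So $|\mu_0-\mu|$ and the first sum in $\Sigma$ are both $O(s^{q-1}\omega p^{1/2})$. For $\Gamma=A\cup A'$ we always have $\gamma\ge1$, which handles pairs sharing at least three vertices. If they share only two, then one of these lies in $X$ and both have degree $2\Delta-1$, so $\gamma\ge\Delta$. This proves (5).

In (6), the copies with at least three vertices in $V(B)$ contribute $O(s^{q-3})$ by the same count. Otherwise $A$ meets $V(B)$ only in the ends of an edge $uv\in B$ with $u\notin S$. With $X=V(A)\setminus S$, we have $|A^\circ\setminus B|=\frac12(\Delta|X|+e(X,X^c))-1$. The contribution is therefore $O(\tau p^{\Delta/2})$ if $v\notin S$ or $e(X,X^c)\ge2$. In the remaining case $H$ has a bridge, and the contribution is $O(\tau p^{(\Delta-1)/2})$. The last assertions follow from (3) and the assumption on bridges. ∎

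The next lemma says that cliques are the cheapest source of copies, even after allowing for the freedom to place vertices. Its last step uses the entropy method of [FK98].

**Lemma 11 (Stability).** *Fix $0\le\Delta'\le\Delta$ with $(H,\Delta')\ne(C_4,2)$, and let $t\to\infty$. Suppose $J$ has minimum degree at least $\Delta$, and*
$$|J|=O(t^2),\qquad2|J|-\Delta'v(J)\le(1+o(1))t^2,\qquad aN(J)\ge(1-o(1))t^q.$$
*Then some set $S'$ of $(1+o(1))t$ vertices spans $(1+o(1))t^2/2$ edges of $J$.*

*Proof.* Let $\eta\to0$ slowly. By the pigeonhole principle there is $D=\eta^{-2i}$, with $1\le i\le1/\eta$, such that only $O(\eta t^2)$ edges meet a vertex of degree in $(D,D\eta^{-2}]$. Also, only $O(\eta t^2)$ pairs have $d_ud_v>t^2/\eta$. By Lemma 8(a),(b), only $o(t^q)$ copies use one of these edges or an edge with $d_ud_v<\eta t^2$.

Call a vertex *low* if its degree is at most $D$, and *high* otherwise. In each remaining copy, a neighbor of a low vertex is high, and a vertex two steps from a low vertex is low. So either the copy lies in the graph $J_1$ induced by the high vertices, or $H$ is bipartite and exactly one side of the copy is low.

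For low $u$, let $d'_u$ count its high neighbors. Put $x_1=2|J_1|$ and $x_2=\sum_{u:\,d'_u\ge\Delta}(2d'_u-\Delta')$. There are $o(t^2)$ high vertices, so $x_1+x_2\le(1+o(1))t^2$.

For a $\Delta$-tuple of distinct high vertices, let $f$ count their common low neighbors, and set $f=0$ on other tuples. By the inequalities of Finner and Minkowski, the embeddings with one low side number at most
$$2\|f\|_\Delta^{q/2}\le2\Big(\sum_u\big(d'_u(d'_u-1)\cdots(d'_u-\Delta+1)\big)^{1/\Delta}\Big)^{q/2}\le(1-c)x_2^{q/2}.$$
For $q\ge6$, the last step uses the AM–GM inequality, the bound $d-\frac{\Delta-1}2\le\frac34(2d-\Delta)$ for $d\ge\Delta$, and $2(3/4)^3<1$. For $H=C_4$ it uses $\sup_{d\ge2}\sqrt{2d(d-1)}/(2d-\Delta')<1$.

By (4), $(1-o(1))t^q\le x_1^{q/2}+(1-c)x_2^{q/2}$. Since $q>2$, this forces $x_1\sim t^2$ and $aN(J_1)\sim x_1^{q/2}$.

Label $H$ so that $12$ is an edge, and let $(X_i)$ be a uniform embedding of $H$ in $J_1$. Write $h_i=\mathrm{Ent}(X_i\mid X_1,\dots,X_{i-1})$. For every edge $ij$ with $i<j$,
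$$\log x_1\ge\mathrm{Ent}(X_i,X_j)\ge\mathrm{Ent}(X_i)+h_j\ge h_i+h_j.$$
Summing over edges shows that each inequality is tight up to $o(1)$. The edge $12$ shows that $(X_1,X_2)$ is nearly uniform on oriented edges. An edge $2j$ with $j>2$ shows that $X_1$ and $X_2$ have mutual information $o(1)$.

By Pinsker's inequality, the uniform law on oriented edges of $J_1$ is within $o(1)$ of $\sigma\otimes\sigma$, where $\sigma(u)=d_u/x_1$ and degrees are now taken in $J_1$. Hence $d_ud_v/x_1\to1$ in probability for independent $u,v$ with law $\sigma$. It follows that $d_u/t\to1$ in probability. Take for $S'$ the vertices of degree $(1+o(1))t$. ∎

## 5. Almost cliques

We first compare the laws of the variables $Z_F$. Put
$$\chi(y)=\mathbb E\min\{1,e^{2K\theta(y+\mathrm{Poi}(\mu)-\mu-k)}\}.$$
This function is nondecreasing, and $\chi(y+t)\le e^{2K\theta t}\chi(y)$ for $t\ge0$.

**Lemma 12.** *Let $v(F)=O(s)$. With few copies, $m(F)=N(F)+\mu+O(n^{-c})$ and $\chi_F\sim\chi(m(F))$, and uniformly in $j\le2k$,*
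$$\mathbb P(Z_F\ge j)\sim\mathbb P(N(F)+\mathrm{Poi}(\mu)\ge j).$$
*With many copies, $|\log\chi_F-\log\chi(m(F))|\le s/L$.*

*Proof.* With few copies, the right side of (5) is $O(n^{-c})$. So $Z_F=N(F)+\mathrm{Poi}(\lambda)$ with $\lambda=\mu+O(n^{-c})$. Now use $0\le\partial_\lambda\log\mathbb P(\mathrm{Poi}(\lambda)\ge j)\le j/\lambda$ for $j\ge0$, and the fact that $\chi_F$ is a positive combination of such tails.

With many copies, Lemma 19(a) shows that both quantities are within a factor $n^C$ of their Chernoff bounds. The logarithms of these bounds differ by $O(1+\theta^2|\lambda(F)-\mu|)$. ∎

For the rest of this section let $k\to\infty$. An *almost clique* is a graph with at most $2s$ vertices, minimum degree at least $\delta s/2$, and at most $\eta_ns^2$ holes. Here $\eta_n\ge2/s$ is a sequence tending to $0$ as slowly as we need. A nonempty droplet is *good* if it is an almost clique.

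Almost cliques arise as follows. Suppose a set $S'$ of $(1+o(1))t$ vertices spans $(1+o(1))t^2/2$ edges of some graph, where $4\delta s\le t\le s$. Its *completion* $S$ is the set of vertices with at least $\delta s$ neighbors in $S'$. Then $|S'\setminus S|=o(s)$. If also $|S\setminus S'|=o(s)$, then $S$ induces an almost clique, and every other vertex has at most $2\delta s$ neighbors in $S$.

**Lemma 13 (Few holes).** *The sum of $w(F)\chi_F$ over the following graphs is at most $e^{-c_\delta s}\Psi(k)$:*

*(a) droplets with $\delta s\le v(F)\le2s$ that are not good;*

*(b) almost cliques that are not droplets.*

*Proof.* By Lemma 12 we may replace $\chi_F$ by $\chi(m(F))$. By Lemma 7, the sum of $w(F')\chi(m(F'))$ over droplets with at most $2s$ vertices is at most $e^{o(s)}\Psi(k)$. We compare both families with this sum. Write $v=v(F)$.

(a) Delete a vertex of degree $r<\delta s/2$. We have $r\ge v/\log v-1$, and the remaining graph $F'$ has at most $r$ holes, so it is a droplet. Given $F'$ and $r$, there are at most $n\binom vr=e^{o(rL)}$ choices of $F$, each with $w(F)\le p^rw(F')$. By Lemma 8(d),(e), $m(F)-m(F')\le C\delta\tau r$. For small $\delta$ we therefore gain a factor $e^{-rL/2}\le e^{-c_\delta s}$.

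(b) We measure lost copies in units of $U=qv^{q-1}/a$, asymptotically the number of copies at a vertex of $K_v$. Put
$$\phi(x)=1-(1-x)^\Delta,\qquad\beta=\frac{1+(\log v)/L}{\Delta},\qquad\psi(\ell)=\min\{\ell-\phi^{-1}(\ell),(1-\beta)\ell\}$$
for $x,\ell\in[0,1]$, and extend $\psi$ with period $1$. By (3), $1/\Delta\le\beta\le1-c$.

*Competitors.* For $1/2\le\ell=o(v)$, the droplets $F'$ on at most $v$ vertices with $m(F')\ge m(K_v)-\ell U$ have total weight at least
$$W_v\exp\big(vL[\ell-\psi(\ell)-o(\ell)]\big).\tag{7}$$
To see this, delete $\lfloor\ell\rfloor$ vertices from $K_v$, which multiplies the weight by $e^{(1+o(1))\lfloor\ell\rfloor vL}$. Let $\{\ell\}$ be the fractional part of $\ell$. Next delete either a star of $(\phi^{-1}(\{\ell\})-o(1))v$ edges, or any $h=\lfloor\{\ell\}v/\Delta\rfloor$ edges. The latter can be done in at least $(v/3)^h$ ways. Each deleted edge multiplies the weight by $(1-p)/p$. By Lemma 8(e), $m$ drops by at most $(1+o(1))\ell U$ in total. Since $\psi$ is uniformly continuous, a slight decrease of $\ell$ gives (7).

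*Losses of $F$.* Fix $\eta>0$, small in terms of $\delta$. Let $F$ have $x_uv$ holes at $u$, let $T=\{u:x_u\ge\eta\}$, and let $yv$ holes avoid $T$. Note that $|T|=o(v)$. Put
$$\ell=\sum_{u\in T}\phi(x_u)+\Delta y,\qquad\rho=\sum_{u\in T}(\phi(x_u)-x_u)+(1-\beta)\Delta y.$$
For $u\in T$, there are $(1+o(1))\phi(x_u)U$ copies in $K_v$ that meet $T$ only in $u$ and use a hole at $u$. A hole avoiding $T$ lies in at least $(1-C\eta)\Delta U/v$ copies that avoid $T$ and all other holes. Therefore
$$m(K_v)-m(F)\ge N(K_v)-N(F)\ge(1-C\eta)\ell U.\tag{8}$$
Group the graphs $F$ into $s^{O(1)}$ classes according to $v$, $|T|$, $\sum_Tx_u$, $y$ and $\lfloor\ell v\rfloor$. On a given vertex set, a class contains at most $(v2^v)^{|T|}v^{yv}e^v$ graphs, and $|T|\le\ell/\eta$. So the weight of a class is at most
$$W_v\exp\big(vL[\ell-\rho+o(1+\ell)]\big).\tag{9}$$

*Comparison.* The minimum degree condition gives $x_u\le1-\delta/4$. Hence $\phi(x_u)\ge(1+\delta/4)x_u$ and $\rho\ge c_\delta\ell$. If $F$ is not a droplet, then $\sum_Tx_u+y\ge1-o(1)$, and so $\ell\ge1$. We claim that in this case
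$$\rho\ge\psi(\ell)+c_\delta\ell,\tag{10}$$
with a new $c_\delta$ that does not depend on $\eta$. As $\psi\le1$, we may assume that $\ell$ is bounded in terms of $\delta$.

Cutting $\Delta y$ into pieces, write $\ell=\sum\ell_i$ with $\ell_i\le1-(\delta/4)^\Delta$ and $\rho\ge\sum\psi(\ell_i)$. Let $b,b'\in(0,1)$. If $b+b'\le1$, concavity gives $\psi(b)+\psi(b')\ge\psi(b+b')$. If $b+b'\ge1$, the same inequality holds strictly, because $\psi(1-u)/u$ is strictly decreasing on $(0,1]$. Merging small pieces leaves a bounded number of them. Adding these one at a time gives $\sum\psi(\ell_i)>\psi(\ell)$, with strictness arising when the partial sum first reaches $1$. Compactness in $\beta$ and the $\ell_i$ now gives (10).

Apply (7) with $(1-2C\eta)\ell$ in place of $\ell$. By (8), every competitor has $m(F')\ge m(F)$ for all $F$ in the class. By (9) and (10), the competitors outweigh the class by a factor $e^{c_\delta vL/2}$ when $\eta$ is small. Summing over classes finishes the proof. ∎

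## 6. Few copies

In this section $k=n^{o(1)}$, so $H\ne C_4$. A *cluster* is a graph, possibly empty or disconnected, in which every edge lies in a copy of $H$ and no component is itself a copy of $H$. The following is a relative version of [BRC23, Lemma 9].

**Lemma 14.** *Let $J$ be a cluster, $S\subseteq[n]$ and $B=J\setminus K_S$. Then*
$$x(B):=2|B|-\Delta|V(B)\setminus S|\ge c|B|.$$
*For a given $S$ with $|S|\le2s$ and a constant $\gamma<1/2$, the sum of $p^{|B|}e^{\gamma x(B)L}$ over all such $B$ with $0<|B|\le Ck^*$ is $o(1)$.*

*Proof.* We have $x(B)=\sum_{u\in V(B)\setminus S}(d_u-\Delta+d(u,S))$. Call $u$ *special* if its term is positive. The degrees of the special vertices sum to at most $(\Delta+1)x(B)$. A copy in $J$ with a vertex outside $S$ contains a special vertex, since otherwise it would be a component. So each vertex of $V(B)\setminus S$ can be reached from a special vertex in at most $q$ steps through vertices of degree $\Delta$. Thus $|V(B)\setminus S|\le Cx(B)$, which gives the first claim.

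There are at most $n^v(|S|+v)^{2r}$ sets $B$ with $r$ edges and $v$ vertices outside $S$. Since $n=p^{-\Delta/2}n^{o(1)}$, the sum of $p^r$ over them is at most $\exp(-(2r-\Delta v)L/2+o(rL))$. The second claim follows from the first. ∎

*Proof of Theorem 1 for few copies.* Let $J(G)$ be the union of the copies in $G$ that share a vertex with another copy, and let $I$ count the other copies. Then $J(G)$ is a cluster and $Q=N(J(G))+I$. By Lemmas 6 and 9, the events $Q>k^*$ and $\mathrm{Poi}(\mu)>k^*$ have negligible probability.

For $N(J),i\le k^*$,
$$\mathbb P(J(G)=J,\ I=i)\le(1+o(1))\,p^{|J|}e^{-\mu}\mu^i/i!.\tag{11}$$
Indeed, once $J$ and the $i$ copies are placed, the other $n-n^{o(1)}$ vertices must span no copy. By Janson's inequality [JLR00] and (5), this has probability at most $e^{-\mu+o(1)}$.

For $F$ empty or good, let $\mathcal A_F=\{G[V(F)]=F,\ J(G)=F\}$. Let $\mathcal A_F=\emptyset$ for other droplets, and for all nonempty droplets if $k$ is bounded. A good droplet is a cluster: two of its vertices have at least $v/\log v-2$ common neighbors, and these span a $K_{q-2}$ by Turán's theorem.

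Let $T$ consist of $F$ and $i\le k^*$ further vertex-disjoint copies. Then $\mathbb P(G[V(T)]=T)\sim p^{|T|}$. Given this event, Harris's inequality and (5) show that there is no other copy with probability at least $e^{-\mu-o(1)}$. Summing over $T$ and using (11), we get $\mathbb P(\mathcal A_F,I=i)\sim w(F)e^{-\mu}\mu^i/i!$. By Lemma 12, the empty and good droplets therefore contribute a negligible amount to (2).

If $k$ is bounded, then $\Psi(k)\ge c$ and Lemmas 6 and 14 finish the proof. So let $k\to\infty$, and put $\pi(i)=\mathbb P(\mathrm{Poi}(\mu)\ge k-i)$. Tameness gives
$$\pi(i)\le2\Psi(k-i)\le2e^{K\theta i}\Psi(k).\tag{12}$$
A droplet with $0<v<\delta s$ vertices has $K\theta N(F)\le C\delta v^2L$. So these droplets are negligible by (12) and Lemma 6. The other droplets that are not good are negligible by Lemmas 6 and 13.

It remains to show that $\sum p^{|J|}\pi(N(J))$ is negligible, where the sum is over nonempty clusters with $N(J)\le k^*$ that are not good droplets. (The event that $J(G)$ is a good droplet but is not induced is negligible, because the two bounds above match.) Put $t=\min\{s,(aN(J))^{1/q}\}$, and take $S=\emptyset$ in Lemma 14. By (4), $x(J)\ge ct^2$.

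If $t\le4\delta s$, then $K\theta N(J)\le x(J)L/4$ for small $\delta$. These clusters are negligible by (12) and Lemma 14.

If $t>4\delta s$, some $v\sim t$ satisfies $N(K_v)\ge\min\{N(J),k-\mu+2\}$. Hence
$$\pi(N(J))\le C\pi(N(K_v))\le e^{(1+o(1))t^2L/2}\Psi(k).$$
By Lemma 14 we may discard the clusters with $x(J)\ge(1+\eta)t^2$. This holds for each fixed $\eta>0$, and hence for some $\eta\to0$.

The remaining clusters satisfy the assumptions of Lemma 11 with $\Delta'=\Delta$. The resulting set $S'$ accounts for all but $o(s^2)$ of $x(J)$, so Lemma 14 gives $|J\setminus K_{S'}|=o(s^2)$. Let $S$ be the completion of $S'$. Then $F=J[S]$ is an almost clique, and Lemma 8(d) applies to $B=J\setminus F$. For small $\delta$,
$$p^{|J|}\pi(N(J))\le2w(F)\chi_F\,p^{|B|}e^{x(B)L/4}.$$
By Lemma 14, the sum over $B\ne\emptyset$ is $o(w(F)\chi_F)$. Lemmas 7 and 13 now show that everything is negligible except the terms with $F$ good and $B=\emptyset$. ∎

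## 7. Many copies

In this section $k\ge n^c$. We begin with a general lemma. Let $R$ be a $p$-random subset of a finite set, with $p\le1/2$. Write $\mathbf 1_B=\mathbf 1\{B\subseteq R\}$ and $D_BY=Y(R\cup B)-Y(R)$. If a family $\mathcal D$ is closed under taking subsets, then for complex $z$,
$$\mathbb E[\mathbf 1_Be^{zY};R\in\mathcal D]=p^{|B|}\,\mathbb E[e^{zD_BY}e^{zY};R\cup B\in\mathcal D],\tag{13}$$
and the event on the right implies $R\in\mathcal D$.

**Lemma 15 (Tilting).** *Let $Y=\sum_Ec_E\mathbf 1_E$, with $c_E\ge0$ and $|E|\le d$. Let $\mathcal D$ be nonempty and closed under taking subsets, with $\mathbb E D_BY\le b|B|$ for all $B\in\mathcal D$. Let $\nu_x$ be the probability measure proportional to $e^{xY}\mathbf 1\{R\in\mathcal D\}\,d\mathbb P$. For $0\le x,u\le c_d/b$ and every $B$,*
$$\nu_x[e^{uD_BY};R\cup B\in\mathcal D]\le e^{C_dub|B|},\qquad\nu_x(B\subseteq R)\le(e^{C_dxb}p)^{|B|}\le(2p)^{|B|}.$$

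*Proof.* Suppose first that $\nu_x(B\subseteq R)\le(2p)^{|B|}$ for all $B$. For $B'\in\mathcal D$, the assumption on $\mathcal D$ gives
$$\sum_{E\cap B'\ne\emptyset}c_E(2p)^{|E\setminus B'|}\le2^{d+1}b|B'|.$$
Now $0\le D_BY\le\sum_{E\cap B\ne\emptyset}c_E\mathbf 1_{E\setminus B}$. Expand the $j$th power of this sum. On the event $R\cup B\in\mathcal D$, only tuples with $B\cup E_1\cup\dots\cup E_j\in\mathcal D$ contribute. Summing over $E_j,\dots,E_1$ in turn,
$$\nu_x[(D_BY)^j;R\cup B\in\mathcal D]\le\prod_{i=0}^{j-1}2^{d+1}b\,(|B|+id).$$
The exponential moment is therefore at most $(1-2^{d+1}dub)^{-|B|/d}$, which gives the first bound. The second follows from (13), and we choose $c_d$ so that $e^{C_dc_d}<2$.

The initial supposition holds at $x=0$ by (13). It is a closed condition on $x$, and we have shown that it implies its own strict form for nonempty $B$. By continuity it holds on all of $[0,c_d/b]$. ∎

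Let $F$ be a graph with vertex set $S$, where $|S|\le2s$. Put
$$R=G\setminus K_S,\qquad Y=N(F\cup R),\qquad g(B)=\mathbb ED_BY.$$
Then $Y$ has mean $m(F)$ and variance $\lambda(F)$. Let $b=\tau L^{-5}$. Let $b_F=b$ if $S=\emptyset$, and $b_F=2b$ otherwise.

**Definition (Core).** A set $B$ of pairs outside $K_S$ is a *core over $F$* if $g(B)-g(B\setminus f)\ge b$ for each $f\in B$. Let $\mathrm{core}_F(R)$ be a smallest maximizer of $g(B)-b_F|B|$ over $B\subseteq R$, with ties broken by a fixed rule.

This maximizer is a core. If $\bar N(F\cup R)\le k^*$, it has at most $M:=k^*/b=O(s^2L^{q+5})$ edges. If it equals $B$, then $R\setminus B$ belongs to the family
$$\mathcal D_B=\{R'\text{ disjoint from }K_S\cup B:\ g(B\cup B')-g(B)\le b_F|B'|\text{ for all }B'\subseteq R'\}.$$
Write $\mathcal D=\mathcal D_\emptyset$, so that $R\in\mathcal D$ exactly when the maximizer is empty. For disjoint $B,B'$ we have $g(B\cup B')-g(B)\ge g(B')$, as one checks for each monomial. Hence $\mathcal D_B\subseteq\mathcal D$.

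We count cores through products of degrees, as in [HMS22, BRC23].

**Lemma 16 (Counting cores).** *There is a constant $\Delta'\in[0,\Delta)$ with the following property. Suppose a core $B$ over $F$ has $0<r\le M$ edges and $v$ vertices outside $S$. Then $r\ge s/L^C$, all but $o(r)$ of its edges lie in a copy in $F\cup B$, and $2r-\Delta'v\ge cr$. The sum of $p^r$ over all cores with these parameters is at most*
$$\exp\big(-(1-o(1))(2r-\Delta'v)L/2\big).$$

*Proof.* Take degrees in $F\cup B$. By Lemma 8(b), each $uu'\in B$ satisfies $d_ud_{u'}\ge s^2/L^C$. One endpoint lies outside $S$, so $r(r+2s)\ge s^2/L^C$ and $r\ge s/L^C$.

By Lemma 8(c), at most $n^{-c}rM^{q/2-1}/b=o(r)$ edges of $B$ lie in no copy in $F\cup B$. So all but $o(r)$ of the outside vertices have degree at least $\Delta$, and $\Delta v\le(2+o(1))r$.

Given the outside vertices, there are at most $\binom{2r+v+|S|}{2r}\le L^{Cr}$ degree sequences. Given these, at most $2r(2r+4s^2)L^C/s^2\le rL^{C'}$ pairs outside $K_S$ satisfy the product bound. So there are at most $\binom nve^{o(rL)}$ cores.

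If $v\le r/L$, then $\binom nv=e^{O(r)}$. Otherwise some outside vertex has degree at most $2L$, and its neighbors have degree at least $s^2/L^C$. Then $r$, and hence $v$, is at least $s^2/L^C$. This gives $\binom nv\le(nL^C/s^2)^v$. Since $n/s^2\le Cp^{-\Delta/2}/s$ and $s\ge n^c$, the last bound is at most $p^{-\Delta'v/2}$ for some $\Delta'<\Delta$. ∎

We can now find the law of $Y$ in the absence of cores. The use of a differential equation for the characteristic function follows Tikhomirov [Tik80].

**Lemma 17 (Poisson background).** *Uniformly in $F$ and in $0\le x\le\theta_3$, we have $\mathbb E[e^{xY};R\in\mathcal D]\sim\mathbb Ee^{xZ_F}$. Moreover,*
$$|\mathbb P(Y\ge k,R\in\mathcal D)-\mathbb P(Z_F\ge k)|\le o(1)\,\mathbb P(Z_F\ge k)+C\,\mathbb Ee^{-\theta_1|Z_F-k|}.$$

*Proof.* We drop $F$ from the notation, and write $n^{-\infty}$ for a quantity smaller than every power of $n$. Let $z=x+iu$ with $0\le x\le\theta_3$ and $|u|\le\theta_3$. Put
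$$\langle f\rangle=\mathbb E[fe^{zY};R\in\mathcal D],\qquad\Phi(z)=\langle1\rangle,$$
so that $|\langle f\rangle|\le\Phi(x)\nu_x[|f|]$. Lemma 15 applies because $\theta_3b=1/L$.

*The differential equation.* Let $|B|\le e(H)$. If $R\cup B\notin\mathcal D$, then either $R\cup B$ contains a nonempty core with at most $M$ edges, or $\bar N(F\cup B\cup R)>k^*$. By Lemmas 9, 15 and 16, this has $\nu_x$-probability $n^{-\infty}$. The same argument under $\mathbb P$ gives $\Phi(0)=1-o(1)$.

By (6) and Lemma 15, $\nu_x[(D_BY)^j]\le C_j\Lambda^j$ for each fixed $j$. Since $\theta_3\Lambda\le n^{-c}$, the event $|z|D_BY>1$ also has $\nu_x$-probability $n^{-\infty}$. By the Cauchy–Schwarz inequality and the first bound of Lemma 15, we may therefore Taylor expand $e^{zD_BY}$ in (13) and drop the restriction on $R\cup B$, at a cost of $p^{|B|}n^{-\infty}\Phi(x)$. To lowest order this gives
$$\langle\mathbf 1_B\rangle=p^{|B|}\big(\Phi(z)+O(\theta_3\Lambda)\Phi(x)\big).\tag{14}$$

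For a live copy $A$, write $D_{A^\circ}Y=1+X_A$, and put
$$X_A=-\mathbf 1_{A^\circ}+\sum_{A'\sim A}(\mathbf 1_{A'^\circ\setminus A^\circ}-\mathbf 1_{A'^\circ}),\qquad\Sigma_A=p^{|A^\circ|}+\sum_{A'\sim A}p^{|A'^\circ\setminus A^\circ|}.$$
By (6), $\nu_x[X_A^2]\le C\Lambda\Sigma_A$. By (14), $\langle X_A\rangle=\Phi(z)\mathbb EX_A+O(\theta_3\Lambda\Sigma_A)\Phi(x)$. Expanding $e^{zX_A}$ to first order in (13), we get
$$\langle\mathbf 1_{A^\circ}\rangle=p^{|A^\circ|}\Big(e^z(1+z\,\mathbb EX_A)\Phi(z)+O(\theta_3^2\Lambda\Sigma_A+n^{-\infty})\Phi(x)\Big).$$
Now sum over $A$. We have $\sum p^{|A^\circ|}\Sigma_A=\Sigma$ and $\sum p^{|A^\circ|}\mathbb EX_A=\lambda-\mu_0=O(\Sigma)$. Also $ze^z=e^z-1+O(\theta_3^2)$, and $\theta_3^3\Lambda\Sigma=o(1)$ by Lemma 10. With $\kappa(z)=mz+\lambda(e^z-1-z)$, the result is
$$\Phi'(z)=\kappa'(z)\Phi(z)+o(1/\theta_3)\,\Phi(x).\tag{15}$$
Integrating along the real axis gives $\Phi(x)\sim e^{\kappa(x)}\sim\mathbb Ee^{xZ}$, which is the first claim. Integrating vertically gives
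$$\Big|\frac{\Phi(z)}{\Phi(x)}-e^{\kappa(z)-\kappa(x)}\Big|\le\frac1{\theta_3}\int_0^{|u|}e^{-\lambda(u^2-y^2)/3}dy\le\frac C{\theta_3}\min\Big\{|u|,\frac1{\lambda|u|}\Big\}.\tag{16}$$

*Inversion.* Suppose first that $\theta_2\sqrt\lambda\le1$. If $m\ge k+1/\theta_1$, both probabilities in the lemma are $1-o(1)$ by Chebyshev's inequality. Otherwise the first claim and Jensen's inequality bound both by
$$C\,\mathbb Ee^{\theta_1(Z-k)}\le Ce^{-\theta_1|m-k|}\le C\,\mathbb Ee^{-\theta_1|Z-k|}.$$

Suppose next that $\theta_2\sqrt\lambda>1$ and $\kappa'(\theta_2)<k$. The law of $Z$ tilted by $\theta_1$ has mean at most $k-\sqrt\lambda/3$, so it gives probability at least $c$ to $\{Z\le k\}$. Hence $\mathbb Ee^{\theta_1(Z-k)}\le C\,\mathbb Ee^{-\theta_1|Z-k|}$, which again suffices.

In the remaining case, take the least $x\in[0,\theta_2]$ with $\kappa'(x)\ge k$. We use Esseen's smoothing inequality [Fel71, XVI.3]. It bounds the Kolmogorov distance between a law and a normal law of variance $\sigma^2$, with characteristic functions $f$ and $f_0$, by
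$$C\int_{-T}^T\frac{|f(u)-f_0(u)|}{|u|}\,du+\frac C{T\sigma}.$$
Take $T=\theta_3$ and the normal law with mean $\kappa'(x)$ and variance $\kappa''(x)$. Its characteristic function is within $C\lambda|u|^3e^{-\lambda u^2/3}$ of $e^{\kappa(z)-\kappa(x)}$. By (16), the law of $Y$ under $\nu_x$ is within $O(1/(\theta_3\sqrt\lambda))$ of this normal law. So is the law of $Z$ tilted by $x$.

The function $y\mapsto e^{-x(y-k)}\mathbf 1\{y\ge k\}$ has total variation at most $2$, and its normal expectation is at least $c/(\theta_2\sqrt\lambda)$. Its expectations under the two tilted laws therefore have ratio $1+O(1/L)$. Undoing the tilt gives $\mathbb P(Y\ge k,R\in\mathcal D)\sim\mathbb P(Z\ge k)$. ∎

**Lemma 18 (Finding an almost clique).** *Outside an event of negligible probability, $Q\ge k$ implies that some $F=G[S]$ is an almost clique for which $B=\mathrm{core}_F(G\setminus K_S)$ satisfies*
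$$|B|\le M,\qquad g(B)\le C\delta\tau|B|.\tag{17}$$

*Proof.* By Lemma 9 we may assume $\bar N(G)\le k^*$. Let $J=\mathrm{core}_\emptyset(G)$, and fix $\eta>0$. Apply Lemma 15 to the polynomial $N(J\cup\cdot)$ on $\mathcal D_J$. It shows that the tilted mean is at most $(1+o(1))\bar N(J)$ for $0\le x\le\theta_1$. So if $\bar N(J)\le k-\eta s^q$, then
$$\mathbb P(Q\ge k,\ \mathrm{core}_\emptyset(G)=J)\le p^{|J|}e^{-\theta_1k+(1+o(1))\theta_1\bar N(J)}\le p^{|J|}e^{-c\eta s^2L^2}.$$
By Lemmas 6 and 16 these cores are negligible, and so are those with $2|J|-\Delta'v(J)\ge(1+\eta)s^2$. Let $\eta\to0$ slowly.

Each remaining core has $O(s^2)$ edges, and $aN(J)\ge(1-o(1))s^q$ by Lemma 8(c). Remove its $o(s^2)$ edges that lie in no copy, and apply Lemma 11 with $t=s$ to get $S'$. After the removal every vertex has $d_u-\Delta'\ge cd_u$, so only $o(s^2)$ edges lie outside $K_{S'}$. Thus $|J|\sim s^2/2$, and $\bar N(J)\le k+o(s^q)$ by (4) and Lemma 8(c). Since $J$ is a maximizer,
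$$\bar N(B')\le k+o(s^q)+b|B'|\quad\text{for all }B'\subseteq G.\tag{18}$$

Let $S$ be the completion of $S'$ in $G$. Each vertex of $S\setminus S'$ lies in at least $c_\delta s^{q-1}$ copies whose other vertices are in $S'$. Apply (18) to the graph induced by $S'$ and up to $s$ such vertices. This shows that $|S\setminus S'|=o(s)$. So $F=G[S]$ is an almost clique with $m(F)\ge k-o(s^q)$.

For the corresponding $B$, (18) gives $2b|B|\le g(B)\le o(s^q)+b|B|$. Hence $g(B)\le\zeta^2s^q$ for some $\zeta\to0$. If $|B|\ge\zeta s^2$, this gives (17). Otherwise (17) follows from Lemma 8(c),(d). ∎

*Proof of Theorem 1 for many copies.* For a good droplet $F$, let $\mathcal A_F=\{G[S]=F,\ R\in\mathcal D\}$. Let $\mathcal A_F=\emptyset$ otherwise.

These events are disjoint. Suppose $\mathcal A_F$ occurs and $G$ also induces a good droplet $F'$ with $i\ge1$ vertices outside $S$. Then $B=F'\setminus K_S$ has at most $2si$ edges. Each of those $i$ vertices lies in at least $c_\delta s^{q-1}$ copies in $F'$. So $g(B)>2b|B|$, a contradiction.

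By Lemmas 7 and 17, the good droplets contribute a negligible amount to (2). A droplet with fewer than $\delta s$ vertices has $m(F)\le k-cs^q$ and $\lambda(F)\le Cs\tau^2$. A Chernoff bound at $\theta_1$ then gives $\mathbb P(Z_F\ge k)\le e^{-cs^2L^2}$. The other droplets are negligible by Lemmas 6 and 13.

It remains to bound the first term of (2). Fix an almost clique $F$, a nonempty core $B$ satisfying (17), and $0\le x\le2K\theta$. With $R'=R\setminus B$, write $Y(R'\cup B)=Y(R')+Y_1(R')$. The polynomial $Y_1$ has nonnegative coefficients and mean at most $2g(B)$. For $0\le u\le1$, Lemma 15 applies to $Y+uY_1$ on $\mathcal D_B$, and gives
$$\partial_u\log\mathbb E[e^{x(Y(R')+uY_1(R'))};R'\in\mathcal D_B]\le4xg(B).$$
Since $\mathcal D_B\subseteq\mathcal D$, we obtain
$$\mathbb E[e^{xY};\mathrm{core}_F(R)=B]\le\Big(\frac p{1-p}\Big)^{|B|}e^{C\delta|B|L}\,\mathbb E[e^{xY};R\in\mathcal D].$$
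For small $\delta$, Lemmas 16 and 17 bound the sum over these $B$ by $e^{-\sqrt s}\,\mathbb Ee^{xZ_F}$.

Now optimize over $x$ using Lemma 19(a). The probability that $Y\ge k$ and that the maximizer is nonempty and satisfies (17) is at most $n^Ce^{-\sqrt s}\chi_F$. If the empty maximizer is allowed too, it is at most $n^C\chi_F$. Multiply by $w(F)$, and use the first bound for good droplets and the second for all other almost cliques. By Lemmas 7 and 13 the total is negligible, and Lemma 18 completes the proof. ∎

## 8. Tame values and explicit formulas

*Proof of Theorem 2.* (a) By Lemma 6, the monotone function $\log\Psi$ varies by at most $C\theta k$ on $(-\infty,4k]$. Each integer of $[k,2k]$ that is not $K$-tame is an endpoint of an integer interval in this range on which the average slope exceeds $K\theta/2$ in absolute value. A minimal subfamily of these intervals with the same union covers each point at most twice. Its total length is therefore at most $Ck/K$. The last sentence of (a) follows by letting $K\to\infty$ slowly in Theorem 1.

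(b) Here we have few copies. By Lemma 6, the droplets with more than $Cs$ vertices have total weight at most $\Psi(2k)$. For the others, $Z_F=N(F)+\mathrm{Poi}(\lambda)$ with $\lambda\sim\mu$, so $\mathbb P(Z_F=j-1)\le(3k/\mu)\mathbb P(Z_F=j)$ for $j\le2k$. Thus $\Psi(j-1)/\Psi(j)\le2+3k/\mu\le e^{CK\theta}$.

(c) By (b) we may assume that $s/L$ is large. We have $\lambda(F)\sim\mu\asymp s^3$ when $v(F)=O(s)$. For $(k+\mu)/2\le j\le2k$, let $v^*\asymp s$ be least with $m(K_{v^*})\ge j+2$. Then $\Psi(j)\ge cW_{v^*}$.

The droplets with $v^*-i$ vertices, where $i\ge2$, have total weight at most $W_{v^*}e^{CisL}$. They satisfy $m(F)\le j-cis^2$, and so $\mathbb P(Z_F\ge j-1)\le e^{-ci^2s}$. The droplets with $v^*+i$ vertices, where $i\ge C$, have total weight at most $W_{v^*}e^{-cisL}$. Hence those with $|v(F)-v^*|\ge CL$ contribute at most $e^{-s}\Psi(j)$ to $\Psi(j-1)$.

The others have $|j-m(F)|\le CLs^2$, so Lemma 19(b) gives $\mathbb P(Z_F=j-1)\le C\theta\,\mathbb P(Z_F\ge j)$. Thus $\Psi(j-1)\le e^{C\theta}\Psi(j)$. For $j<(k+\mu)/2$, use the bound on the total variation from (a). ∎

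*Proof of Corollary 3.* We may assume $k\to\infty$. We first replace $Z_F$ by $N(F)+\mathrm{Poi}(\mu)$ in $\Psi(k)$. With few copies this is Lemma 12. With many copies, the preceding proof shows that only droplets with $|k-m(F)|\le CLs^2$ matter in either sum. Since $s^2p\le n^{-c}$, a direct count and (5) give
$$|m(F)-N(F)-\mu|\le Cs^2np^2\le sn^{-c},\qquad|\lambda(F)-\mu|\le s^2n^{-c}.$$
By Lemma 19(c), the replacement changes each of these terms by a factor $1+o(1)$.

Let $T_v$ be the $v$th term in the corollary. The terms with $4\le v<9$ are negligible compared with the Poisson term, since $W_v=o(1)$ and $k=O(\mu)$. It remains to discard good droplets with $h\ge1$ holes. We use the notation of Lemma 13, where now $U=v^2/2$ and $\ell\le4$.

We have $W_{v-5}=W_ve^{(5+o(1))vL}$, $\binom v3-\binom{v-5}3\sim5U$ and $U^2/\mu=o(vL)$. Interpolating between $v$ and $v-5$ with Lemma 19(d) gives, for $1/v\le t\le4$,
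$$W_v\,\mathbb P\Big(\mathrm{Poi}(\mu)\ge k-\binom v3+tU\Big)\le e^{-(1-o(1))tvL}\max(T_v,T_{v-5}).$$
Fix a small $\zeta>0$. If $h\ge\zeta v$, then $\ell\ge\zeta$. By (8), (9) and $\rho\ge c_\delta\ell$, these droplets contribute $o(\max(T_v,T_{v-5}))$. If $h<\zeta v$, at least $h(v-2-h)$ triangles are lost, so we may take $t=(2-3\zeta)h/v$. These droplets have total weight at most $W_v(v^2/p)^h$, and so contribute at most $(v^2p^{1-4\zeta})^h\max(T_v,T_{v-5})$. For small $\zeta$ we have $v^2p^{1-4\zeta}=o(1)$. Sum over $h$ and $v$. ∎

*Proof of Corollary 4.* We may ignore droplets with more than $2s$ vertices. By (5) and the hypothesis, $\theta_1\to0$ and $\theta_1^2\lambda(F)\to0$. If $m(F)\ge k+1/\theta_1$, then $\mathbb P(Z_F\ge k)\to1$. Otherwise, as in the proof of Lemma 17,
$$\mathbb P(Z_F\ge k)+\mathbf 1\{m(F)\ge k\}\le C\,\mathbb Ee^{-\theta_1|Z_F-k|}.$$
By Lemma 7, (2) therefore holds with $\mathbf 1\{m(F)\ge k\}$ in place of $\mathbb P(Z_F\ge k)$. Recall that $\mathcal A_F$ is contained in the event $\{G[V(F)]=F\}$, which has probability $w(F)$. So the measures
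$$\mathbb P(\,\cdot\,,\ Q\ge k)\qquad\text{and}\qquad\sum_{F:\,m(F)\ge k}\mathbb P(\,\cdot\,,\ G[V(F)]=F)$$
differ by $o(\Psi(k))$ in total variation. Normalizing proves the corollary. ∎

*Proof of Corollary 5.* After discarding an arbitrarily small proportion of the $k$, we may assume that:

- $k$ is $O(1)$-tame;
- $j/v$ and $(N_j-k)/d'$ are bounded away from $0$ and $1$;
- $(N_j-k)/(d-d')$ is bounded away from the integers.

Then $d\asymp d'\asymp d-d'\to\infty$. By Corollary 4, we must sum $p^{|F|}$ over the droplets with $m(F)=N(F)+O(1)\ge k$.

These droplets have at least $v$ vertices. There are only $e^{o(vL)}$ droplets on a given set of $O(v)$ vertices, so we may keep only those with exactly $v$ vertices and at least $j-o(v)$ holes. For these, (8) with $\eta\to0$ slowly gives
$$\sum_Tx_u+y\ge j/v-o(1),\qquad\sum_T\phi(x_u)+\Delta y\le\phi(j/v)+o(1).$$
Since $\phi(x)/x$ decreases strictly from $\Delta$, the holes consist of one star with $j+o(v)$ edges and $i'=o(v)$ other pairs.

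If there are $j-r$ holes in all, then
$$N(F)=N_j+rd'-i'(d-d')+o\big((|r|+i')d\big).$$
So $m(F)\ge k$ forces $r\ge0$ and $i'\le C(r+1)$. For $r=0$ it is equivalent to $i'\le i$. Relative to the case $(r,i')=(0,i)$, the total weight for a given $(r,i')$ is at most $C^{r+1}v^{2(i'-i)}p^r$. Since $v=n^{o(1)}$, the case $(0,i)$ dominates, and it gives the stated formula. ∎

## 9. Appendix

**Lemma 19 (Poisson tails).** *Let $P\sim\mathrm{Poi}(\lambda)$.*

*(a) For real $y$ and $0<x_0\le1$,*
$$\inf_{0\le x\le x_0}\mathbb Ee^{x(P-y)}\le C(1+\sqrt\lambda)\,\mathbb E\min\{1,e^{x_0(P-y)}\}.$$
*The infimum is also at least the expectation on the right.*

*(b) If $\sqrt\lambda\le t\le\lambda$ and $j\le\lambda+t$, then $\mathbb P(P=j-1)\le C(t/\lambda)\,\mathbb P(P\ge j)$.*

*(c) If $\lambda\to\infty$ and $|t|\le\lambda^{0.7}$, then $\mathbb P(P\ge\lambda+t)\sim\mathbb P(\mathcal N(0,\lambda)\ge t)\exp(t_+^3/(6\lambda^2))$.*

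*(d) For large $\lambda$, the second differences of $j\mapsto\log\mathbb P(P\ge j)$ are at least $-C/\lambda$.*

*Proof.* (a) Let $x$ attain the infimum. The tilted law is $\mathrm{Poi}(\lambda e^x)$. Its mode $j$ is within $1$ of its mean and has probability at least $c/(1+\sqrt\lambda)$. So the infimum is at most $C(1+\sqrt\lambda)\mathbb P(P=j)e^{x(j-y)}$. Optimality gives $j\le y+1$ if $x>0$, and $j\ge y-1$ if $x<x_0$. Hence $e^{x(j-y)}\le C\min\{1,e^{x_0(j-y)}\}$. The reverse bound holds pointwise.

(b) For $j\ge1$, the $\lceil\lambda/t\rceil$ values following $j-1$ each have probability at least $c\,\mathbb P(P=j-1)$.

(c) This is Cramér's expansion [Fel71, XVI.7].

(d) For $j\ge\mu_*:=\lambda/2$, write
$$\mathbb P(P\ge j)=\mathbb P(P=j)\sum_{i\ge0}\prod_{l=1}^i\frac\lambda{j+l}.$$
The sum is log-convex in $j$, and $\log\mathbb P(P=j)$ has second difference $-\log(1+1/j)$. For $j<\mu_*$, the logarithms involved are $O(e^{-c\lambda})$. ∎
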